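\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\violset}{\mathbb{V}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\setL}{\mathcal{L}}
\newcommand{\setM}{\mathcal{M}}
\newcommand{\tr}{^{\top}}
\newcommand{\eps}{\bar{\epsilon}}
\newcommand{\proj}{\operatorname{proj}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of corrected a priori guarantees on deviations\\
from generalised Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
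We revisit the a priori certificate of Pantazis, Fele and Margellos for games
with sampled coupling constraints. It bounds the probability of constraint
violation near an equilibrium computed after all but $M$ constraints have been
tightened. As printed, the certificate is false, and we give a counterexample
with three agents. We prove the same bound, for the same class of games, once
the algorithm keeps every sampled constraint and lets the multipliers range
over the whole nonnegative orthant. The original step size already fixes at
initialisation which constraints are tightened. With this choice fixed, the
bound follows from one counting identity and a passage to the limit. The proof
quotes no result of scenario theory and needs no non-degeneracy assumption.
\end{abstract}

\noindent\emph{Keywords:} Generalised Nash equilibria; Scenario approach;
Variational inequalities; Constraint tightening.

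\section{Introduction}

Agents that share an uncertain resource often know the constraints coupling
their decisions only through data. The scenario approach
\cite{CalafioreCampi2006} enforces the observed constraints and bounds the
probability that the resulting decision violates a new one. For convex
programs, Campi and Garatti \cite{CampiGaratti2008} obtained the sharp a priori
bound, a binomial tail; see also \cite{Calafiore2010}. Its connection with
sample compression is developed in \cite{Margellos2015}, and is used in
\cite{Romao2023} for programs with discarded constraints. Paccagnan and Campi
\cite{PaccagnanCampi2019} treated variational inequalities, and hence game
equilibria, under a non-degeneracy assumption and with a bound of a different
form. More recently, Calafiore \cite{Calafiore2026} axiomatised the counting
argument behind the binomial tail, and Paccagnan and Tirlea
\cite{PaccagnanTirlea2026} gave a short proof of the a posteriori bound for
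stable compressions.

Pantazis, Fele and Margellos \cite{PFM} asked for a certificate that covers
all feasible deviations within a given distance of an equilibrium. Their
primal-dual algorithm tightens all constraints except the $M$ with the largest
multipliers. Their main result \cite[Thm.~3]{PFM} asserts a binomial tail with
parameter $nN+M$, where $nN$ is the dimension of the collective decision. The
proof, the only one we know of, passes through a rearrangement inequality, a
co-coercivity estimate for a mapping on a nonconvex multiplier domain, and an
analysis of cluster points. It then bounds the size of a compression set and
invokes \cite[Cor.~2]{Margellos2015}, a result on convex programs with an
almost surely constant number of support constraints.

The contributions of this note are as follows.
\begin{enumerate}
\item We observe that the step size prescribed in \cite{PFM} never allows the
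order of the multipliers to change (Lemma~\ref{lem:frozen}). The tightened
constraints are thus fixed from the start, and a standard primal-dual iteration
computes the equilibrium (Theorem~\ref{thm:conv}).
\item We prove the bound of \cite[Thm.~3]{PFM} for this equilibrium, with all
sampled constraints kept (Theorem~\ref{thm:main}). The untightened constraints
may also be picked from the data by any score fixed in advance. The proof, in
Section~\ref{app:main}, does not depend on the other results.
\item We show that a correction is unavoidable. The printed statement fails for
the printed iteration, and it still fails if the tightened game is solved
exactly after redundant constraints have been dropped.
\end{enumerate}
We therefore prove a corrected form of \cite[Thm.~3]{PFM}, not its literal
statement. Remark~\ref{rem:adaptive} describes the one natural variant for
which we obtain only a weaker bound.

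The probabilistic devices we use are due to Campi and Garatti
\cite{CampiGaratti2008}: identifying a law from its moments, completing the
active constraints with the nearest inactive ones, and removing degeneracy by a
vanishing random perturbation. Our counting identity is an instance of the one
in \cite[Sec.~4]{Calafiore2026}, where random marks are also used. What we add
is a single construction that treats the variational inequality, the
untightened constraints and degeneracy together. The convergence proof is the
usual one for primal-dual methods \cite{HeYuan2012,Condat2013}.

Section~\ref{sec:prelim} recalls the setting and the algorithm of \cite{PFM}.
Section~\ref{sec:results} states the results, Section~\ref{sec:example} gives
the counterexample, and Section~\ref{sec:conclusion} concludes. The proofs are
collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\emph{Notation}: $\|\cdot\|$ is the Euclidean norm or the matrix norm it
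induces, and $\proj_Y$ is the Euclidean projection on $Y$. The open ball
$\ball(x,\rho)$ may be taken in any norm; $r$ is the radius of a concentric
Euclidean ball containing it ($r=c\rho$ in \cite{PFM}). A point $x^*\in Y$
solves VI$(Y,F)$ if $(x-x^*)\tr F(x^*)\ge0$ for all $x\in Y$. As is customary,
all events considered are taken to be measurable.

\subsection{Games with sampled constraints}

Each of $N$ agents picks a decision in $X_i\subset\R^n$, and the collective
decision is $x\in X=\prod_iX_i$. A parameter $\delta\in\Delta$ with unknown law
$\Prob$ gives rise to the coupling constraint
\[
 g(x,\delta):=a(\delta)\tr x-b(\delta)\le0,
\]
normalised so that $\|a(\delta)\|=1$. Let $d$ be the dimension of the span of
the vectors $a(\delta)$, so $1\le d\le nN$. Given i.i.d.\ samples
$\delta_1,\dots,\delta_K$, the domain of the game is
$\Pi_K=\{x\in X: g(x,\delta_k)\le0,\ k=1,\dots,K\}$.

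\begin{definition}
The probability of violation of a set $S\subseteq\Pi_K$ is
$\violset(S)=\sup_{x\in S}\Prob\{\delta: g(x,\delta)>0\}$.
\end{definition}

\subsection{Variational inequalities and tightened equilibria}

Let $F$ be the Nash or Wardrop mapping of the game. When each cost is convex
and differentiable in the agent's own decision, solutions of VI$(Y,F)$ are
equilibria of the game with domain $Y$. The costs enter our analysis only
through $F$.

\begin{assumption}\label{ass:F}
$X$ is a compact convex polytope, and $F$ is $\alpha$-strongly monotone and
$L_F$-Lipschitz on $X$.
\end{assumption}

Then VI$(Y,F)$ has exactly one solution for every nonempty closed convex
$Y\subseteq X$ \cite[Thm.~2.3.3]{FacchineiPang}. Fix $0\le M\le K$. For a set
$\setL$ of $M$ indices, which we call \emph{released}, the tightened domain is
\[
 \widehat\Pi_K(\setL)=\bigl\{x\in X:\ g(x,\delta_k)\le0\ \text{ for }k\in\setL,
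 \quad g(x,\delta_k)+r\le0\ \text{ for }k\notin\setL\bigr\}.
\]

\begin{assumption}\label{ass:feas}
$\widehat\Pi_K(\setL)$ is nonempty for every $K\geq M$, every multi-sample and
every $\setL$.\footnote{This is the feasibility hypothesis of
\cite[Thm.~2]{PFM}, imposed for all sample sizes. By Helly's theorem it is
enough to impose it for a single $K>nN+M$.}
\end{assumption}

The \emph{tightened equilibrium} $x^*$ is the solution of
VI$(\widehat\Pi_K(\setL),F)$. The region to be certified is
$S_K^*=\Pi_K\cap\ball(x^*,\rho)$.

\subsection{The primal-dual scheme of Pantazis, Fele and Margellos}

In \cite{PFM}, the $m$ sampled constraints that define facets of $\Pi_K$ are
written as $Ax\le b$, and the others are dropped. For $\mu\in\R^m_+$, let
$\setL(\mu)$ index the $M$ largest entries of $\mu$, with ties broken by index.
Let $q(\mu)\in\R^m$ equal $0$ on $\setL(\mu)$ and $r$ elsewhere. For
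$y=(x,\mu)$ and a step size $\tau>0$, put
\begin{equation}\label{eq:TD}
 T(y)=\begin{bmatrix}F(x)+A\tr\mu\\ b-q(\mu)-Ax\end{bmatrix},\qquad
 D=\begin{bmatrix}I/\tau&0\\-2A&I/\tau\end{bmatrix}.
\end{equation}
The multipliers are confined to a set $\setM$. It consists of the nonnegative
vectors, in a large compact set, whose positive entries are at least $\zeta>0$
and differ pairwise by at least $\zeta$.\footnote{We follow the description and
figures in \cite{PFM}, which allow several zero entries and include the origin.
The displayed formula there gives a smaller set, for which
Lemma~\ref{lem:frozen} holds as well.} One step of the algorithm is
\begin{equation}\label{eq:printed}
 y^+\in\argmin_{y'\in X\times\setM}\,(y'-\hat y)\tr D\,(y'-\hat y),\qquad
 \hat y=y-D^{-1}T(y).
\end{equation}
With radicals cleared, the step-size conditions of \cite[Thm.~2]{PFM} include
\begin{gather}
 \tau L_F^2<\alpha\,(1-\tau^2\|A\|^2),\label{eq:tau1}\\
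 \bar R\tau^2+(\bar R+\bar C)\tau<\zeta/2,\label{eq:tau2}
\end{gather}
where $\bar C=r\sqrt{m-M}$, and $\bar R$ bounds both $\|Ax-b\|$ and
$\|2A(F(x)+A\tr\mu)\|$ on $X\times\setM$.

\section{Probabilistic feasibility of regions around equilibria}
\label{sec:results}

\subsection{The released set is fixed at initialisation}

\begin{lemma}\label{lem:frozen}
If $\tau$ satisfies \eqref{eq:tau2}, the multipliers generated by
\eqref{eq:printed}, and their limit, have the same support and the same order
as $\mu^{(0)}$. In particular, the released set is always $\setL(\mu^{(0)})$.
\end{lemma}

So $q$ is constant along every run. The lemma also exposes a defect: a
multiplier that starts at zero stays there, and its constraint is never
enforced.

\subsection{A corrected equilibrium-seeking algorithm}

We keep $q$ constant, replace $\setM$ by the orthant, and keep all $K$
constraints. We also allow some freedom in choosing the released set.

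\begin{definition}
A \emph{priority rule} is given by a function $\pi:\Delta\to\R$ fixed before
sampling. It releases the $M$ samples with the largest $\pi(\delta_k)$, with
ties broken by index.
\end{definition}

A constant $\pi$ releases a fixed set of indices. Up to relabelling, this is
what \eqref{eq:printed} does when run on all samples. The choice
$\pi(\delta)=g(\bar x,\delta)$ releases the constraints that are most stringent
at a reference decision $\bar x$. The update in Algorithm~\ref{alg} is the
asymmetric projection step of \cite[Sec.~12.5.1]{FacchineiPang} for $T$ and
$D$, which is the step analysed in the appendix of \cite{PFM}.

\begin{algorithm}[ht]
\caption{Equilibrium seeking with a fixed released set}\label{alg}
\begin{algorithmic}[1]
\Require all $K$ sampled constraints $Ax\le b$; a priority rule;
$(x^{(0)},\mu^{(0)})\in X\times\R^K_+$
\State Select $\setL$; set $q_k=0$ for $k\in\setL$ and $q_k=r$ otherwise
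\For{$\kappa=0,1,\dots$}
\State $x^{(\kappa+1)}\gets\proj_X\bigl[x^{(\kappa)}
 -\tau(F(x^{(\kappa)})+A\tr\mu^{(\kappa)})\bigr]$
\State $\mu^{(\kappa+1)}\gets\proj_{\R^K_+}\bigl[\mu^{(\kappa)}
 +\tau(A(2x^{(\kappa+1)}-x^{(\kappa)})-b+q)\bigr]$
\EndFor
\State \Return the limit $x^*$ and $S_K^*=\Pi_K\cap\ball(x^*,\rho)$
\end{algorithmic}
\end{algorithm}

\subsection{Convergence analysis and main result}

\begin{theorem}\label{thm:conv}
Under Assumptions~\ref{ass:F} and~\ref{ass:feas} and condition
\eqref{eq:tau1}, Algorithm~\ref{alg} converges from every initial point, and
$x^*$ is the tightened equilibrium.
\end{theorem}

The next statement is the main result. It holds however $x^*$ is computed.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:F} and~\ref{ass:feas} hold, let $\setL$ be chosen by a
priority rule, and let $x^*$ be the tightened equilibrium. For every
$\eps\in(0,1)$,
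\begin{equation}\label{eq:main}
 \Prob^K\bigl\{\violset(S_K^*)\le\eps\bigr\}\ge1-\beta,\qquad
 \beta:=\sum_{i=0}^{d+M-1}\binom Ki\eps^{\,i}(1-\eps)^{K-i}.
\end{equation}
\end{theorem}

Since $d\le nN$, this gives the inequality of \cite[Thm.~3]{PFM}. If the
constraints involve only the average of the agents' decisions, then $d\le n$,
and we also recover the refinement announced after that theorem.

The proof in \cite{PFM} starts from the premise that the limit of
\eqref{eq:printed} is a tightened equilibrium. Our result covers the runs for
which this is so.

\begin{corollary}
Under Assumptions~\ref{ass:F} and~\ref{ass:feas}, run \eqref{eq:printed} on all
$K$ constraints in the order drawn, with $\tau$ satisfying \eqref{eq:tau2} and
$\mu^{(0)}$ independent of the samples. The probability that it converges to a
pair $(x^*,\mu^*)$ such that $x^*$ solves
\textup{VI}$(\widehat\Pi_K(\setL(\mu^*)),F)$ and $\violset(S_K^*)>\eps$ is at
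most $\beta$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:frozen}, $\setL(\mu^*)=\setL(\mu^{(0)})$. Condition on
$\mu^{(0)}$, relabel the samples, and apply Theorem~\ref{thm:main} with
constant $\pi$.
\end{proof}

\begin{remark}[Dropping constraints]
An unreleased constraint may be dropped if it is implied by the other
unreleased ones without the help of $X$. Indeed, if $x$ satisfies those others
after tightening, the Euclidean ball of radius $r$ about $x$ satisfies them all,
and so satisfies the dropped one too. Hence $\widehat\Pi_K(\setL)$ is
unchanged. Section~\ref{sec:example} shows that dropping everything that is
redundant for $\Pi_K$ is not safe.
\end{remark}

\begin{remark}[Other released sets]\label{rem:adaptive}
If $\setL$ is an arbitrary function of the samples, a union bound over its
possible values gives \eqref{eq:main} with $\binom KM\beta$ in place of
$\beta$. We do not know whether this factor can be removed when $\setL$ is
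required to carry the $M$ largest equilibrium multipliers. Such a set need not
exist. Take $X=[-3,3]^2$, $F(x)=x-(2,2)$, the constraints $x_1\le1$ and
$x_2\le1$, and $M=r=1$. Whichever constraint is released has multiplier $1$,
and the other has multiplier $2$.
\end{remark}

\section{Counterexample}\label{sec:example}

Consider three agents with scalar decisions $x=(z_1,z_2,w)=(z,w)$ in
$X=[-3,3]^2\times[0,\frac13]$. Their costs are $\frac12(z_1-2\cos w)^2$,
$\frac12(z_2-2\sin w)^2$ and $-\log(1-w^2)$, so that
\[
 F(z,w)=\bigl(z-2\nu(w),\,\gamma(w)\bigr),\qquad
 \nu(w)=(\cos w,\sin w),\qquad \gamma(w)=\frac{2w}{1-w^2}.
\]
Assumption~\ref{ass:F} holds, because $\|\nu'\|=1$, $\gamma'\ge2$, and the form
$\xi_1^2-2\xi_1\xi_2+2\xi_2^2$ is positive definite. Take Euclidean balls,
$\rho=r=1$ and $M=0$. For an integer $p\ge2$ and $j=1,\dots,p$, let
$w_j=j/(3p)$, $\nu_j=\nu(w_j)$ and $\gamma_j=\gamma(w_j)\le\frac34$. Put
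$\sigma=1-\cos(1/(3p))$, so that $\nu_i\tr\nu_j\le1-\sigma$ for $i\ne j$. Let
$\Prob$ be uniform on the $2p$ constraints (written before normalisation)
\[
 \mathsf P_j:\ \nu_j\tr z\le2-\sigma,\qquad
 \mathsf G_j:\ \nu_j\tr z-\gamma_jw\le2 .
\]
The origin satisfies all of them after tightening, so
Assumption~\ref{ass:feas} holds.

Set $K=\lceil2p\log(2p)\rceil$ and $\eps=1/(4p)$. As $p\to\infty$ we have
$K\eps\to\infty$, so $\beta\to0$. Let $E_j$ be the event that $\mathsf P_j$ is
the only constraint not drawn. The number of constraints not drawn converges
in law to a Poisson variable of mean one \cite[Sec.~IV.2]{Feller}. By symmetry,
$\Prob^K(\bigcup_jE_j)\to1/(2e)$.

On $E_j$, the point $v_j=((2-\sigma/2)\nu_j,\,w_j)$ lies in $\Pi_K$ and
violates $\mathsf P_j$. If $\|v_j-x^*\|<1$, it follows that
$\violset(S_K^*)\ge1/(2p)>\eps$. We check that $\|v_j-x^*\|<1$ under both
readings of \cite[Thm.~3]{PFM}, so that both fail for large $p$.

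\emph{(i) $x^*$ is the limit of \eqref{eq:printed}.} Start from $\mu^{(0)}=0$.
By Lemma~\ref{lem:frozen} the multipliers remain zero, and \eqref{eq:printed}
reduces to
\[
 x^+=\proj_X\bigl[x-\tau\bigl(F(x)+A\tr\hat\mu(x)\bigr)\bigr],\qquad
 \hat\mu(x)=\tau(Ax-b+q)-2\tau^2AF(x).
\]
Both $\hat\mu$ and its Lipschitz constant are $O(\tau)$. For small $\tau$ this
map is therefore a contraction, and its fixed point is within $O(\tau)$ of the
zero $(2,0,0)$ of $F$. Since
$\|v_j-(2,0,0)\|^2\le(\frac23+\frac\sigma2)^2+\frac19<1$, the claim follows.
It holds whether or not redundant constraints are dropped.

\emph{(ii) $x^*$ is the exact equilibrium obtained by tightening the sampled
facets of $\Pi_K$.} On $E_j$, each $\mathsf G_i$ with $i\ne j$ is dropped,
because $\mathsf P_i$ and $w\ge0$ imply it strictly. The constraint
$\mathsf G_j$ is kept, because $((2+\sigma)\nu_j,0)\in X$ violates it and
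satisfies all other drawn constraints. The point $(\nu_j,w_j)$ satisfies every
tightened $\mathsf P_i$ with $i\ne j$. It satisfies the tightened
$\mathsf G_j$ with equality, since $\sqrt{1+\gamma_j^2}=1+\gamma_jw_j$.
Finally, $-F(\nu_j,w_j)=(\nu_j,-\gamma_j)$ is the outward normal of
$\mathsf G_j$. Hence $x^*=(\nu_j,w_j)$ and $\|v_j-x^*\|=1-\sigma/2<1$.

\section{Concluding remarks}\label{sec:conclusion}

The a priori bound of \cite{PFM} holds when all sampled constraints are kept
and the released ones are chosen by a rule fixed before sampling. It then
expresses an exact beta law for a set of $d+M$ samples, and is independent of
the dynamics used to reach the equilibrium. Whether the same bound holds for a
released set that carries the largest equilibrium multipliers, on the event
that one exists, is left open.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:frozen}}

Two vectors of $\setM$ that differ in support or in order differ by at least
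$\zeta$ in some coordinate (cf.\ the proof of \cite[Lemma~3]{PFM}). As $\setM$
is closed, it suffices to show that $\|\mu^+-\mu\|<\zeta$. Write
$\hat y=(\hat x,\hat\mu)$. Fix $x'=x^+$ in \eqref{eq:printed} and complete the
square in $\mu'$. This shows that $\mu^+$ is a point of $\setM$ nearest to
\[
 \tilde\mu:=\hat\mu+\tau A(x^+-\hat x)
 =\mu+\tau\bigl(Ax^+-b+q(\mu)\bigr)-\tau^2A\bigl(F(x)+A\tr\mu\bigr).
\]
By \eqref{eq:tau2}, $\|\tilde\mu-\mu\|<\zeta/2$. Since $\mu\in\setM$, we get
$\|\mu^+-\mu\|\le2\|\tilde\mu-\mu\|<\zeta$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:conv}}

Let $Y=X\times\R^K_+$, and let $T$ be as in \eqref{eq:TD} with $q$ constant. By
linear programming duality, VI$(Y,T)$ has a solution $y^*=(x^*,\mu^*)$, and in
every solution $x^*$ is the tightened equilibrium. One step of
Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:step}
 (y'-y^+)\tr\bigl[T(y)+D(y^+-y)\bigr]\ge0\qquad\text{for all }y'\in Y.
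\end{equation}
Let $D_s=(D+D\tr)/2$ and $\|y\|_s^2=y\tr D_sy$. By \eqref{eq:tau1}, $D_s$ is
positive definite and
\[
 \|y^+-y\|_s^2\ge\frac{1-\tau^2\|A\|^2}{\tau}\|x^+-x\|^2
 \ge\frac{L_F^2}{\alpha}\|x^+-x\|^2 .
\]
Take $y'=y^*$ in \eqref{eq:step} and add $(y^+-y^*)\tr T(y^*)\ge0$. Since
$T(y)=(F(x),b-q)+(D-D_s)y$ and $D-D_s$ is skew-symmetric, we obtain
\begin{align*}
 2(y^+-y^*)\tr D_s(y^+-y)&\le-2(x^+-x^*)\tr\bigl(F(x)-F(x^*)\bigr)\\
 &\le-2\alpha\|x-x^*\|^2+2L_F\|x-x^*\|\,\|x^+-x\|\\
 &\le\frac{L_F^2}{2\alpha}\|x^+-x\|^2\le\tfrac12\|y^+-y\|_s^2 .
\end{align*}
Equivalently, $\|y^+-y^*\|_s^2\le\|y-y^*\|_s^2-\frac12\|y^+-y\|_s^2$. So the
iterates are bounded and their increments tend to zero. By \eqref{eq:step}, any
cluster point solves VI$(Y,T)$. Taking that point as $y^*$ shows that the whole
sequence converges to it. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

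Put $s=d+M$. We may assume $K\ge s$, since otherwise $\beta=1$. Every
$x\in S_K^*$ satisfies $g(x,\delta)\le g(x^*,\delta)+r$, so
\[
 \violset(S_K^*)\le W:=\Prob\{\delta: g(x^*,\delta)+r>0\}.
\]
We show that $W>\eps$ with probability at most $\beta$.

\emph{Step 1: selecting $s$ samples.} Give each sample an independent mark
$u_k$, uniform on $[0,1]$, and from now on break all ties in favour of the
larger mark. This does not change the law of $x^*$, because the samples are
still i.i.d.\ when sorted by their marks. Fix $\eta>0$ and put
\[
 h(x;\delta,u)=g(x,\delta)+r-\eta u .
\]
Relax each tightened constraint to $h(x;\delta_k,u_k)\le0$, and let $x_\eta$
solve the resulting VI.

Almost surely, no $d+1$ of the hyperplanes $h(\cdot\,;\delta_k,u_k)=0$ have a
common point. Indeed, their normals satisfy a relation
$\sum_k\lambda_ka(\delta_k)=0$, with $\lambda\ne0$ independent of the marks. A
common point would force $\sum_k\lambda_k(b(\delta_k)-r+\eta u_k)=0$, which has
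probability zero.

Let $I$ consist of $\setL$ and the $d$ indices outside $\setL$ with the largest
values of $h(x_\eta;\delta_k,u_k)$. Then $|I|=s$, and almost surely every
constraint outside $I$ is inactive at $x_\eta$.

\emph{Step 2: counting.} Say that a new marked sample \emph{competes} if it
beats a member of $\setL$ in priority, or beats a member of $I\setminus\setL$
in the value of $h(x_\eta;\cdot)$. Let $R_\eta$ be the probability of this,
given the first $K$ marked samples. A sample with $h(x_\eta;\delta,u)>0$
competes, so
\begin{equation}\label{eq:dom}
 R_\eta\ge\Prob\{\delta: g(x_\eta,\delta)+r>\eta\}.
\end{equation}
Draw $t$ further marked samples, and let $I'$ be the set that Step~1 selects
from all $K+t$. We claim that, almost surely,
\[
 \text{no new sample competes}\iff I'\subseteq\{1,\dots,K\}.
\]
If none competes, then $\setL$ is unchanged and $x_\eta$ satisfies the new
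constraints. So $x_\eta$ still solves the VI, and $I'=I$. Conversely, let
$I'\subseteq\{1,\dots,K\}$. Then the new constraints are not released, and they
are inactive at the solution of the enlarged problem. Deleting inactive
constraints preserves a solution of a VI on a convex set. So the two problems
have the same $\setL$ and the same solution, and $I'=I$. The new samples were
left out of $I'$, hence none of them competes.

By exchangeability, $I'$ is uniformly distributed over the $s$-element subsets
of $\{1,\dots,K+t\}$. The claim therefore gives
\[
 \mathbb E\bigl[(1-R_\eta)^t\bigr]=\binom Ks\Big/\binom{K+t}s,
 \qquad t=0,1,2,\dots
\]
The $s$-th smallest $U$ of $K$ independent uniform variables on $[0,1]$
satisfies the same identity. Indeed, $t$ further uniform variables all exceed
$U$ exactly when the $s$ smallest of the $K+t$ are among the first $K$. By the
Weierstrass approximation theorem, a law on $[0,1]$ is determined by its
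moments. Thus $R_\eta$ has the law of $U$, and
$\Pr\{R_\eta>\eps\}=\Pr\{U>\eps\}=\beta$.

\emph{Step 3: removing the perturbation.} Let $\eta\downarrow0$ along a
sequence. Every cluster point of $x_\eta$ lies in $\widehat\Pi_K(\setL)$. It
solves VI$(\widehat\Pi_K(\setL),F)$, because $F$ is continuous and each relaxed
domain contains $\widehat\Pi_K(\setL)$. As $X$ is compact, $x_\eta\to x^*$. By
\eqref{eq:dom} and Fatou's lemma, $W\le\liminf R_\eta$. A second application of
Fatou's lemma gives
\[
 \Pr\{W>\eps\}\le\liminf\Pr\{R_\eta>\eps\}=\beta. \tag*{$\blacksquare$}
\]

\end{document}
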